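\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\title[A short proof for large fringe trees]
{A short proof of the limit theorems for large fringe trees in random trees
with given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Po{\operatorname{Po}}
\newcommand\N{\mathrm N}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\bn{\mathbf n}
\newcommand\bm{\mathbf m}
\newcommand\bbT{\mathbb T}
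\newcommand\cT{\mathcal T}
\newcommand\sT{\mathsf T}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{abstract}
Berzunza Ojeda, Holmgren and Janson proved Poisson and normal limit theorems
for the number of fringe trees of a given growing shape in a random plane tree
with a given degree statistic. We give a short, self-contained proof. It rests
on one inequality, which compares the factorial moments of all orders with
those of a Poisson variable. Summing the inequality gives the central limit
theorem, without the Gao--Wormald theorem or Stein's method.

We also lower the constant in their total variation bound to $2$, and settle
two problems that they left open: the Poisson limit with parameter $0$, and
convergence of all moments in the normal case.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Berzunza Ojeda, Holmgren and Janson \cite{BHJ1} proved a central limit theorem
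for the number $W$ of fringe trees equal to a fixed tree $T$ in a uniformly
random plane tree with degree statistic $\bn$. (Definitions are in
Section~\ref{Snot}.) In \cite{BHJ2} they let $T$ grow with $\bn$. Their main
result \cite[Theorems 3.2 and 3.3]{BHJ2} says that $W$ is asymptotically
Poisson if $\lambda:=\E W$ has a finite positive limit, and asymptotically
normal if $\lambda\to\infty$. The hypothesis amounts to $\lambda\eps\to0$,
where $\eps$ is the explicit sum in \eqref{par}. Here we derive this result
from the inequality
\begin{equation}\label{main}
 \Bigl(1-\binom q2\eps\Bigr)\lambda^q\le \E(W)_q\le\lambda^q,
 \qquad q=0,1,2,\dots,
\end{equation}
which holds whenever $\eps\le1$. The left half is a union bound, and the right
half comes from the inequality of arithmetic and geometric means.

The systematic study of fringe trees goes back to Aldous \cite{Aldous}. Large
fringe trees in the related model of conditioned Galton--Watson trees were
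studied by Cai and Devroye \cite{CD}, and rare patterns of a more general kind
by Kortchemski and Vetter \cite{KV}.

Section~\ref{Snot} codes the random tree by a necklace and reads off the
factorial moments of $W$. Section~\ref{Slimit} proves \eqref{main} and the
limit theorems. At no extra cost we count the fringe trees in any set of trees
with a common degree statistic, so \cite[Theorem 4.2]{BHJ2} is included.
Theorem~\ref{Tzero} proves the conjecture in \cite[Remark 3.4]{BHJ2}.
Section~\ref{Sstein} is not needed for the limit theorems. It proves the total
variation bound of \cite[Theorems 3.10 and 4.4]{BHJ2} with the constant $2$ in
place of $60e^{29/4}$, and answers the question on higher moments in
\cite[Remark 3.5]{BHJ2}. We do not treat the results of
\cite[Sections 5 and 6]{BHJ2} on fringe trees of a given size and on
Galton--Watson trees.

We end with a comparison of methods. Two of the proofs in \cite{BHJ2} apply to
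all shapes $T$; the other two exclude paths and stars. The first estimates the
factorial moments up to order $\sqrt\lambda$ and leaves the passage to
normality to the theorem of Gao and Wormald \cite{GW}. The second combines
moment estimates with Stein's method and a four-step coupling, and does not
give convergence of moments. Like the first, our proof starts from the exact
formula \eqref{mom}, which is due to \cite{BHJ1} and is reproved below. The new
point is the upper bound in \eqref{main}. Since it has no error term and no
restriction on $q$, the generating function $\E(1+z)^W$ can be summed term by
term for $z\ge0$. Nothing has to be truncated, and there are no cancellations
to track, as there are when one passes to cumulants or central moments
\cite{BHLRW,GH}. Apart from the usual coding of plane trees, the proof of the
limit theorems uses only the basic facts on weak convergence.

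\section{Background and notation}\label{Snot}

\subsection{General notation}
We write $(x)_q:=x(x-1)\cdots(x-q+1)$, with $(x)_0:=1$, and
$x_+:=\max(x,0)$. Convergence in distribution is denoted by $\dto$, and total
variation distance by $\dtv$. In asymptotic statements, all objects depend on
an index $\kappa\to\infty$ that we suppress, and the size $n$ of the random
tree tends to infinity.

\subsection{Degree statistics and fringe trees}
Trees are finite, rooted and plane. The \emph{degree} of a vertex is its number
of children, and the \emph{fringe tree} at a vertex is formed by that vertex
and its descendants. A tree has \emph{degree statistic} $\bn=(n_i)_{i\ge0}$ if
it has $n_i$ vertices of degree $i$ for each $i$. Its size is then
$n:=\sum_{i\ge0}n_i=1+\sum_{i\ge0}in_i$. Let $\bbT_\bn$ be the set of these
trees, and let $\cT_\bn$ be uniformly random in $\bbT_\bn$.

Take a second degree statistic $\bm=(m_i)_{i\ge0}$, of size $m$, and a nonempty
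set $\sT\subseteq\bbT_\bm$. The main cases are $\sT=\{T\}$ and $\sT=\bbT_\bm$.
Let $W$ be the number of vertices of $\cT_\bn$ whose fringe tree lies in $\sT$,
and put
\begin{equation}\label{par}
 \lambda:=\E W,\qquad
 \mu:=n|\sT|\prod_i\Bigl(\frac{n_i}{n}\Bigr)^{m_i},\qquad
 \eps:=\sum_i\frac{m_i^2}{n_i}\in(0,\infty].
\end{equation}
When no range is shown, $i$ runs over the degrees with $m_i>0$. If $m_i>n_i$
for some $i$, then $W=0$ and $\eps>1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
 m^2/n\le\eps .
\end{equation}

\subsection{Trees and necklaces}\label{SSneck}
The \emph{word} of a tree is the list of its degrees in depth-first order. We
use two classical facts, see \cite[\S6.1--6.2]{Pitman}. First, taking words is
a bijection from the trees of size $n$ to the sequences $(d_1,\dots,d_n)$ of
nonnegative integers such that $\sum_{j\le k}(d_j-1)$ first equals $-1$ at
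$k=n$. In particular, no word is a proper prefix of another. Second (the cycle
lemma), if $n$ nonnegative integers have sum $n-1$, then exactly one of their
$n$ cyclic shifts is a word.

Take $n$ distinguishable beads, of which $n_i$ carry the number $i$ for each
$i\ge0$. A \emph{necklace} is one of their $(n-1)!$ cyclic orders. By the cycle
lemma, a necklace spells a word from exactly one starting point, and so defines
a tree in $\bbT_\bn$ whose vertices are the beads. Each tree arises from
$\prod_{i\ge0}n_i!$ necklaces. Hence
\begin{equation}\label{count}
 |\bbT_\bn|=(n-1)!\Big/\prod_{i\ge0}n_i!,
\end{equation}
and we may let $\cT_\bn$ be the tree of a uniformly random necklace $\sigma$.

A \emph{block} is a sequence of $m$ distinct beads that spells the word of a
tree in $\sT$. It \emph{occurs} in a necklace if its beads are consecutive
there, in the given order. The word of the fringe tree at a bead $v$ can be
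read from $v$ onwards, and by the prefix property no other word can. Thus $W$
is the number of blocks that occur in $\sigma$. These blocks are disjoint,
being distinct fringe trees of equal size. A uniformly random block contains a
given bead numbered $i$ with probability $m_i/n_i$, so
\begin{equation}\label{meet}
 \P(\text{a uniformly random block meets a given block})\le\eps .
\end{equation}

There are $|\sT|^q\prod_i(n_i)_{qm_i}$ sequences of $q$ disjoint blocks. Gluing
each block into a single bead shows that $q$ given disjoint blocks occur
together in $(n-1-q(m-1))!$ necklaces. This proves the formula of
\cite[Lemma 3.3]{BHJ1} and \cite[Lemma 4.1]{BHJ2},
\begin{equation}\label{mom}
 \E(W)_q=\frac{|\sT|^q\prod_i(n_i)_{qm_i}}{(n-1)_{q(m-1)}},
\end{equation}
where the fraction is read as $0$ if its numerator vanishes.

\section{Fringe trees of a given type or degree statistic}\label{Slimit}

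We start with the moment inequality.

\begin{lemma}\label{Lmain}
If $\eps\le1$, then \eqref{main} holds for every $q\ge0$, and
$|\lambda-\mu|\le\mu\eps$.
\end{lemma}

\begin{proof}
We have $m_i\le n_i$ for all $i$, and $m^2\le n$ by \eqref{cs}. Let $P_q$ be
the probability that $q$ independent uniformly random blocks are pairwise
disjoint. By \eqref{meet}, $P_q\ge1-\binom q2\eps$. If $P_q=0$, then
$\E(W)_q=0$ and \eqref{main} follows. Otherwise $qm_i\le n_i$ for all $i$, and
\eqref{mom} gives
\[
 \frac{\E(W)_q}{\lambda^q}=\prod_{k=0}^{q-1}\frac{A_k}{B_k},
\]
where
\[
 A_k:=\prod_i\prod_{j=0}^{m_i-1}\Bigl(1-\frac{km_i}{n_i-j}\Bigr),\qquad
 B_k:=\prod_{j=1}^{m-1}\Bigl(1-\frac{k(m-1)}{n-j}\Bigr),
\]
and all factors are positive. Since $A_0\cdots A_{q-1}=P_q$ and $B_k\le1$, we
obtain the lower bound.

For the upper bound, note that
\[
 A_k\le\prod_i\Bigl(1-\frac{km_i}{n_i}\Bigr)^{m_i}
 \le\Bigl(1-\frac{k\eps}{m}\Bigr)^{m}
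 \le\Bigl(1-\frac{km}{n}\Bigr)^{m}\le B_k .
\]
The second step is the inequality of arithmetic and geometric means with
weights $m_i/m$, and the third is \eqref{cs}. The last holds because
$(m-1)/(n-j)\le m/n$ when $jm\le n$.

Finally, \eqref{mom} with $q=1$ shows that $\lambda/\mu$ is the quotient of
$\prod_i\prod_{j=0}^{m_i-1}(1-j/n_i)$ by $\prod_{j=0}^{m-1}(1-j/n)$. Both
products lie in $[1-\eps/2,1]$, the second by \eqref{cs}. Hence
$|\lambda/\mu-1|\le\eps$.
\end{proof}

We state the limit theorem first under simple hypotheses, and then in its
general form.

\begin{theorem}[{\cite[Theorem 3.2]{BHJ2}}]\label{Tsimple}
Let $\sT=\{T\}$ with $m=|T|\to\infty$, and suppose that $\limsup n_0/n<1$ and
$\limsup n_1/n<1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\mu\to a\in[0,\infty)$, then $W\dto\Po(a)$, and all moments converge.
\item If $\mu\to\infty$, then $(W-\mu)/\sqrt\mu\dto\N(0,1)$, and the mean and
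variance converge.
\end{enumerate}
In \textup{(i)} with $a>0$ and in \textup{(ii)}, we have
$\E W\sim\Var W\sim\mu$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.3 and 4.2]{BHJ2}}]\label{Tmain}
Let $\sT\subseteq\bbT_\bm$ be nonempty, and suppose that $\mu\eps\to0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\mu\to a\in(0,\infty)$, then $W\dto\Po(a)$, and all moments converge.
\item If $\mu\to\infty$, then $(W-\mu)/\sqrt\mu\dto\N(0,1)$, and the mean and
variance converge.
\end{enumerate}
In either case, $\E W\sim\Var W\sim\mu$.
\end{theorem}

For a single tree, the remaining case $a=0$ needs no condition on $\eps$.

\begin{theorem}\label{Tzero}
If $\sT=\{T\}$ and $\mu\to0$, then $\E W^q\to0$ for every $q\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Tsimple} from Theorems \ref{Tmain} and
\ref{Tzero}]
The case $a=0$ is Theorem~\ref{Tzero}, so we may assume $\mu>0$. Since
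$n_i/n<1/2$ for $i\ge2$, there is $\rho<1$ such that eventually
$n_i/n\le\rho$ for all $i$. Now $\mu/n_i$ is a product of $m-1$ such ratios
whenever $m_i>0$. Thus $\mu\eps\le m^2\rho^{m-1}\to0$, and Theorem~\ref{Tmain}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
In both cases $\eps\to0$, so Lemma~\ref{Lmain} eventually applies. It gives
$\lambda-\mu\to0$, and hence $\lambda\eps\to0$. Taking $q=2$ in \eqref{main},
we find
\begin{equation}\label{var}
 (1-\lambda\eps)\lambda\le\Var W\le\lambda .
\end{equation}
This proves all claims on the mean and variance. In case (i), \eqref{main}
shows that $\E(W)_q\to a^q$ for each $q$, and the method of moments finishes
the proof.

In case (ii), multiply \eqref{main} by $z^q/q!$ and sum over $q$. This gives
\begin{equation}\label{gf}
 \bigl(1-\tfrac12\eps\lambda^2z^2\bigr)e^{\lambda z}
 \le\E(1+z)^W\le e^{\lambda z},\qquad z\ge0 .
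\end{equation}
Let $X:=(W-\lambda)/\sqrt\lambda$. Fix $t>0$ and take
$z=e^{t/\sqrt\lambda}-1$. Then $\eps\lambda^2z^2\sim t^2\lambda\eps\to0$, so
\begin{equation}\label{mgf}
 \E e^{tX}\sim e^{\lambda z-t\sqrt\lambda}\to e^{t^2/2}.
\end{equation}

It is known that convergence for $t>0$ alone implies $X\dto\N(0,1)$, see
\cite{MRS}; such one-sided convergence also underlies \cite{GW}. We include the
argument. The variables $X$ are tight by \eqref{var}. Let $Z$ be a
subsequential limit in distribution. Since \eqref{mgf} at $2t$ makes $e^{tX}$
uniformly integrable, $\E e^{tZ}=e^{t^2/2}$ for all $t>0$. Both sides are
analytic for $\operatorname{Re}t>0$ and continuous for
$\operatorname{Re}t\ge0$. They therefore agree on the imaginary axis, and $Z$
is standard normal. Finally, we may replace $\lambda$ by $\mu$ in $X$, because
$\lambda-\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tzero}]
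It suffices to show that $\E(W)_q\to0$ for each fixed $q\ge1$. We may assume
that $qm_i\le n_i$ for all $i$ and, passing to subsequences, that one of the
following cases holds throughout.

\emph{Case 1: $m=O(\sqrt n)$.} By \eqref{mom},
$\E(W)_q\le\mu^q(1-qm/n)^{-qm}=O(\mu^q)$.

\emph{Case 2: $m_u=m-1$ and $m_v=1$ for some $u\ne v$.} Then
$\mu=n_v(n_u/n)^{m-1}$. Since $n_u\le n-1$ and $m\le n$, \eqref{mom} gives
\[
 \E(W)_q\le n_v^q\Bigl(\frac{n_u}{n-1}\Bigr)^{q(m-1)}\le(e\mu)^q .
\]

\emph{Case 3: $m/\sqrt n\to\infty$ and all $m_i\le m-2$.} The multinomial
coefficient $m!/\prod_im_i!$ is then at least $\binom m2$, so
$|\bbT_\bm|\ge(m-1)/2$ by \eqref{count}. Replacing $\{T\}$ by $\bbT_\bm$
multiplies \eqref{mom} by $|\bbT_\bm|^q$, and the resulting count is still at
most $n/m$. Hence $\E(W)_q\le\bigl(2n/(m(m-1))\bigr)^q\to0$.
\end{proof}

\begin{remark}
In the notation of \cite{BHJ2}, we have $\mu=n\pi_{\mathbf p(\bn)}(\sT)$ and
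\[
 \mu\eps=m^2\,\pi_{\mathbf p(\bn)}(\sT)\sum_i\frac{p_i(\bm)^2}{p_i(\bn)},
\]
so $\mu\eps\to0$ is exactly the hypothesis used there. Their standing
assumption that each $n_i/n$ converges is not needed. The relation
$\E W\sim\Var W\sim\mu$ in \cite[Theorem 3.2]{BHJ2} must be read as excluding
$a=0$. In that case all three quantities tend to $0$, but if $\cT_\bn$ and $T$
are full binary trees with $m>n>1$, then $W=0<\mu$.
\end{remark}

\begin{example}
Theorem~\ref{Tzero} fails for $\sT=\bbT_\bm$, even if $\mu\eps\to0$. Take
$n_1=n_2=n_3=\kappa$, $n_0=3\kappa+1$, no other degrees, and $\bm=\bn$. Then
$W=1$ and $\eps=n$, while $\mu=\Theta(n^{-3/2})$ by \eqref{count} and
Stirling's formula. Thus the implication considered in
\cite[Remark 4.3]{BHJ2} is false.
\end{example}

\section{Stein's method with a coupling of necklaces}\label{Sstein}

Lemma~\ref{Lmain} also shortens the coupling proof in
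\cite[Section 3.2]{BHJ2}. Recall that $W'$ has the \emph{size-biased}
distribution of $W$ if
\begin{equation}\label{sb}
 \E[Wf(W)]=\lambda\E f(W')
\end{equation}
for all bounded $f$. The Stein--Chen inequality (see \cite{BHoJ} or
\cite[Theorem 4.13]{Ross}) states that for any nonnegative integer-valued $W$
with mean $\lambda\in(0,\infty)$, and any such $W'$ on the same probability
space,
\begin{equation}\label{sc}
 \dtv\bigl(W,\Po(\lambda)\bigr)\le\E|W+1-W'| .
\end{equation}

\begin{theorem}\label{Ttv}
If $\lambda>0$, then $\dtv\bigl(W,\Po(\lambda)\bigr)\le2\lambda\eps$.
\end{theorem}

\begin{proof}
Both distributions give mass at least $1-\lambda$ to $0$, so their distance is
at most $\lambda$. We may thus assume $\eps\le1$.

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a uniformly random block, independent
of $\sigma$. Take $\alpha_2,\dots,\alpha_m$ out of $\sigma$ and put them back,
in order, directly after $\alpha_1$. Call the new necklace $\sigma'$, and let
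$W'$ be the number of blocks that occur in it. Given $\alpha$, the beads that
were not moved are in uniformly random cyclic order, so $\sigma'$ is uniform
among the $(n-m)!$ necklaces in which $\alpha$ occurs. The probability that
$\sigma'$ equals a given necklace is therefore proportional to the number of
blocks occurring in that necklace, which proves \eqref{sb}.

Let $D:=W+1-W'$. The block $\alpha$ occurs in $\sigma'$, and so does every
block that occurs in $\sigma$ and does not meet $\alpha$. Hence $D$ is at most
the number of blocks that occur in $\sigma$ and meet $\alpha$, and
$\E D_+\le\lambda\eps$ by \eqref{meet}. Moreover,
$\E D=\lambda-\E(W)_2/\lambda\ge0$ by \eqref{sb} and \eqref{main}. Thus
$\E|D|=2\E D_+-\E D\le2\lambda\eps$, and \eqref{sc} applies.
\end{proof}

As in \cite[Corollary 3.12]{BHJ2}, it follows that $W$ inherits the limit laws
of $\Po(\lambda)$ whenever $\lambda\eps\to0$. The same coupling controls the
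lower tail of $W$, by the kind of argument used for concentration inequalities
in \cite{Chatterjee,GG}.

\begin{theorem}\label{Tmoments}
In case \textup{(ii)} of Theorems \ref{Tsimple} and \ref{Tmain}, all moments of
$(W-\mu)/\sqrt\mu$ converge to those of $\N(0,1)$.
\end{theorem}

\begin{proof}
It suffices to bound every absolute moment of $X=(W-\lambda)/\sqrt\lambda$.
For $X_+$ this is done by \eqref{mgf}, so we consider $U:=(\lambda-W)_+$. We
may assume that $\lambda\ge1$ and $\lambda\eps\le1$.

Let $Y$ be the number of blocks other than $\alpha$ that occur in $\sigma'$ but
not in $\sigma$. Then $W'-W\le1+Y$. Given $\alpha$ and $\sigma'$, we can
generate $\sigma$ by removing $\alpha_2,\dots,\alpha_m$ and inserting them one
at a time into uniformly random gaps. Each insertion breaks at most one of the
$W'-1$ other blocks of $\sigma'$. Whatever happened earlier, it breaks a block
that is still intact with probability at most $W'(m-1)/(n-m+1)\le W'm/n$.
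Hence, for each fixed $r$, by \eqref{cs}, \eqref{sb} and \eqref{main},
\[
 \E(Y)_r\le\E(W'm^2/n)^r\le\eps^r\,\E W^{r+1}/\lambda
 =O\bigl((\lambda\eps)^r\bigr)=O(1).
\]
So all moments of $Y$ are bounded.

Let $U':=(\lambda-W')_+$, and note that $U-U'\le1+Y$. For an integer $k\ge3$,
\eqref{sb} and the convexity of $x^{k-1}$ give
\[
 \E U^k=\E\bigl[(\lambda-W)U^{k-1}\bigr]
 =\lambda\E\bigl[U^{k-1}-(U')^{k-1}\bigr]
 \le(k-1)\lambda\E\bigl[U^{k-2}(1+Y)\bigr].
\]
By H\"older's inequality,
$\|U\|_k^2\le(k-1)\lambda\|1+Y\|_{k/2}=O(\lambda)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D. Aldous.
Asymptotic fringe distributions for general families of random trees.
\emph{Ann. Appl. Probab.} \textbf{1} (1991), 228--266.

\bibitem{BHoJ}
A. D. Barbour, L. Holst \& S. Janson.
\emph{Poisson Approximation}.
Oxford University Press, Oxford, 1992.

\bibitem{BHJ1}
G. Berzunza Ojeda, C. Holmgren \& S. Janson.
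Fringe trees for random trees with given vertex degrees.
\texttt{arXiv}:2312.04243.

\bibitem{BHJ2}
G. Berzunza Ojeda, C. Holmgren \& S. Janson.
Large fringe trees for random trees with given vertex degrees.
Preprint, 2026. \texttt{arXiv}:2604.06012.

\bibitem{BHLRW}
K. Bobecka, P. Hitczenko, F. L\'opez-Bl\'azquez, G. Rempa{\l}a \&
J. Weso{\l}owski.
Asymptotic normality through factorial cumulants and partitions identities.
\texttt{arXiv}:1106.4684.

\bibitem{CD}
X. S. Cai \& L. Devroye.
A study of large fringe and non-fringe subtrees in conditional Galton--Watson
trees.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{14} (2017), 579--611.

\bibitem{Chatterjee}
S. Chatterjee.
Stein's method for concentration inequalities.
\emph{Probab. Theory Related Fields} \textbf{138} (2007), 305--321.

\bibitem{GW}
Z. Gao \& N. C. Wormald.
Asymptotic normality determined by high moments, and submap counts of random
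maps.
\emph{Probab. Theory Related Fields} \textbf{130} (2004), 368--376.

\bibitem{GH}
A. Gatea \& S. Huang.
Combinatorial insights into asymptotic normality.
Preprint, 2026. \texttt{arXiv}:2610.34775.

\bibitem{GG}
S. Ghosh \& L. Goldstein.
Concentration of measures via size-biased couplings.
\emph{Probab. Theory Related Fields} \textbf{149} (2011), 271--278.

\bibitem{KV}
I. Kortchemski \& L. Vetter.
Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson
approximation and declumping.
Preprint, 2026. \texttt{arXiv}:2607.22291.

\bibitem{MRS}
A. Mukherjea, M. Rao \& S. Suen.
A note on moment generating functions.
\emph{Statist. Probab. Lett.} \textbf{76} (2006), 1185--1189.

\bibitem{Pitman}
J. Pitman.
\emph{Combinatorial Stochastic Processes}.
Lecture Notes in Math. \textbf{1875}, Springer, Berlin, 2006.

\bibitem{Ross}
N. Ross.
Fundamentals of Stein's method.
\emph{Probab. Surv.} \textbf{8} (2011), 210--293.

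\end{thebibliography}

\end{document}
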